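\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\red}[1]{#1_{\textup{red}}}
\newcommand{\blue}[1]{#1_{\textup{blue}}}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title{A short proof of Yan's theorem on\\ asymmetric Ramsey numbers of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ and $S$ be large trees with $n\geq\nu$ vertices and with bipartition class sizes $t_1\geq t_2$ and $s_1\geq s_2$, respectively. Yan proved that, for some constant $c>0$, we have $R(T,S)=\max\{n+s_2,2t_1\}-1$ whenever $s_2\geq t_2$, $\nu\geq t_1$, $\Delta(T)\leq cn/\log n$ and $\Delta(S)\leq c\nu/\log\nu$. We give a short proof of this theorem. Apart from elementary facts, it relies only on Szemer\'edi's Regularity Lemma, Hall's Theorem and McDiarmid's inequality.
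\end{abstract}

\section{Introduction}\label{sec:intro}
For graphs $G_1$ and $G_2$, the Ramsey number $R(G_1,G_2)$ is the least $N$ for which no red/blue colouring of the edges of $K_N$ avoids both a red $G_1$ and a blue $G_2$. Exact values are rare, even for trees. The classical cases are those of two paths, due to Gerencs\'er and Gy\'arf\'as~\cite{GG}, and of two stars, due to Burr and Roberts~\cite{BR}.

In 1974, Burr~\cite{B} observed that a tree $T$ with bipartition class sizes $t_1\geq t_2\geq2$ satisfies $R(T,T)\geq\max\{t_1+2t_2,2t_1\}-1$, and he conjectured equality. Double stars are counterexamples, as shown by Grossman, Harary, and Klawe~\cite{GHK} and by Norin, Sun, and Zhao~\cite{NSZ}. For trees whose maximum degree is at most a small constant times their order, however, Haxell, \L uczak, and Tingley~\cite{HLT} proved the conjecture asymptotically, and Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY} proved it exactly. Das, Reed, and Skokan~\cite{DRS} have since essentially found the right degree condition for very unbalanced trees.

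Yan~\cite{Y} took up the case of two different trees. If $T$ and $S$ have $n\geq\nu$ vertices and bipartition class sizes $t_1\geq t_2$ and $s_1\geq s_2$, then colourings of Burr's kind bound $R(T,S)$ from below by
\[\underline{R}(T,S)=\max\{n+s_2,\ \nu+\min\{t_2,\nu\},\ \min\{2t_1,2\nu\},\ 2s_1\}-1.\]
The main theorem of~\cite{Y} gives conditions under which this bound is attained.

\begin{theorem}[{\cite[Theorem 1.3]{Y}}]\label{thm:main}
For some constant $c>0$ and all sufficiently large $n\geq\nu$, the following is true. Suppose that $T$ and $S$ are trees with $n$ and $\nu$ vertices and with bipartition class sizes $t_1\geq t_2$ and $s_1\geq s_2$, respectively. If $\Delta(T)\leq cn/\log n$, $\Delta(S)\leq c\nu/\log\nu$, $s_2\geq t_2$ and $\nu\geq t_1$, then
\[R(T,S)=\underline{R}(T,S)=\max\{n+s_2,2t_1\}-1.\]
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We deduce it from a statement in which the two colours play the same role.

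\begin{theorem}\label{thm:sym}
For some constant $c>0$ and all sufficiently large $n$, the following is true. Suppose that $T$ and $S$ are $n$-vertex trees with maximum degree at most $cn/\log n$ and with bipartition class sizes $t_1\geq t_2$ and $s_1\geq s_2$, respectively. If $N\leq3n/2$ is an integer such that
\begin{equation}\label{eq:N}
N+1\geq\max\{n+t_2,\ n+s_2,\ 2t_1,\ 2s_1\},
\end{equation}
then $R(T,S)\leq N$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses give $\nu+t_2\leq n+s_2$ and $s_1\leq t_1\leq\nu$, so $\underline{R}(T,S)$ equals $N:=\max\{n+s_2,2t_1\}-1$. For the lower bound, take two red cliques of sizes $n-1$ and $s_2-1$ joined in blue, or two blue cliques of size $t_1-1$ joined in red. In each case, the cliques are too small for the tree of their colour, and the bipartite graph cannot hold the two classes of the other tree. Hence $R(T,S)\geq N$.

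For the upper bound we may enlarge the trees. Since $n-\nu\leq t_2\leq s_2$, we can attach a new leaf to each of $n-\nu$ vertices in the smaller class of $S$. Now $S$ has $n$ vertices and class sizes $s_2$ and $n-s_2\leq t_1$, so~\eqref{eq:N} holds.

As long as $N>n+\max\{t_2,s_2\}$, add one vertex to each tree and update the parameters, as follows. The larger class of a tree has average degree below 2, so it contains a leaf, and we join the new vertex to this leaf. This does not change the maximum degrees, and it raises $n+t_2$ and $n+s_2$ by at most 2. The size of the larger class changes only if the tree was balanced, and then twice the new size is $n+2\leq N+1$, for the old value of $n$. So~\eqref{eq:N} is preserved. At the end we have $N\leq n+\max\{t_2,s_2\}\leq3n/2$, and both maximum degrees are at most $2cn/\log n$. Theorem~\ref{thm:sym} applies if $c$ is small enough.
\end{proof}

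As in~\cite{MPY} and~\cite{Y}, the proof has a stability part and an extremal part. The stability part of~\cite{Y} runs through four stages, and imports five embedding lemmas from~\cite{MPY} and several results from~\cite{HLT}. We need a single embedding lemma (Lemma~\ref{lem:embed}), which we prove in full. The stages are avoided by starting from a vertex of the reduced graph with the \emph{largest degree in either colour}. We apply a weight function argument in that colour and then once in the other colour. Every outcome yields two large sets with one colour essentially missing between them, and such sets quickly lead to an extremal colouring. Our notion of an extremal colouring asks only for one almost monochromatic bipartite graph. The extremal part then also needs a single embedding lemma (Lemma~\ref{lem:finish}), with no division into trees with many leaves and trees with many bare paths.

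Several ingredients are adapted from earlier work. Weight functions and Lemma~\ref{lem:weights} come from Haxell, \L uczak, and Tingley~\cite[Theorem 8, Lemma 13]{HLT}. Cutting a tree into small pieces for use with regularity goes back to Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Close relatives of Lemma~\ref{lem:embed} appear in~\cite{HLT,BPS,MPY}, and in the work of Davoodi, Piguet, \v Rada, and Sanhueza-Matamala~\cite{DPRS} on skew matchings anchored at two adjacent clusters. The calculation in Lemma~\ref{lem:miss} parallels Case~I of Stage~1 in~\cite{Y}, and Lemma~\ref{lem:hole} takes the place of Stages~3 and~4. Enlarging the trees, splitting a tree at one vertex, and completing a random greedy embedding with Hall's Theorem are all used in~\cite{MPY,Y}; for the last of these, see also Bollob\'as, Kostochka, and Nakprasit~\cite{BKN}.

Section~\ref{sec:prelim} contains our tools. The stability part is in Section~\ref{sec:stability}, the extremal part is in Section~\ref{sec:extremal}, and Section~\ref{sec:conclude} has some closing remarks.

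\section{Preliminaries}\label{sec:prelim}
We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. For a vertex $x$ of a graph, $N(x)$ is its neighbourhood, and $D(x)$ is the set of vertices that have a common neighbour with $x$. Subscripts indicate the graph or colour in question.

\subsection{Concentration and matchings}
\begin{lemma}[McDiarmid's inequality~\cite{M}]\label{lem:mcd}
Let $f$ be a function of finitely many independent random variables, such that changing the $i$th variable changes $f$ by at most $c_i$. Then $\mathbb{P}(|f-\mathbb{E}f|\geq t)\leq2\exp(-2t^2/\sum_ic_i^2)$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{lem:hall}
Suppose that both classes of a bipartite graph have size $p$, and that the minimum degrees $a$ and $b$ in the two classes satisfy $a+b\geq p$. Then the graph has a perfect matching.
\end{lemma}
\begin{proof}
If not, Hall's Theorem~\cite{H} gives a set $U$ in the first class with $a\leq|N(U)|<|U|$. A vertex of the second class outside $N(U)$ then has degree at most $p-|U|<b$.
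\end{proof}

\subsection{Trees}
Both of the following decompositions are standard.

\begin{lemma}\label{lem:split}
Every tree $T$ with $n\geq4$ vertices is the union of two subtrees $T'$ and $T''$ that share exactly one vertex and satisfy $|T''|\leq|T'|\leq\ceil{2n/3}$.
\end{lemma}
\begin{proof}
Take a vertex $r$ such that each component of $T-r$ has at most $n/2$ vertices. Regard each component as a group, and merge the two smallest groups for as long as there are at least three. No group ever has more than $2(n-1)/3$ vertices. Add $r$ to both final groups.
\end{proof}

\begin{lemma}\label{lem:seeds}
Let $0<\gamma<1$, and let $T$ be a rooted $n$-vertex tree. There is a set $W$ of at most $6/\gamma$ vertices, including the root, such that each component of $T-W$ has at most $\gamma n$ vertices, and no two adjacent vertices of $T-W$ both have a neighbour in $W$.
\end{lemma}
\begin{proof}
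While more than $\gamma n$ vertices remain, take a deepest vertex whose remaining subtree has more than $\gamma n$ vertices, put it in $W$, and delete that subtree. Then add the root. Now $|W|\leq2/\gamma$, and the components of $T-W$ are small enough. Whenever two adjacent vertices of $T-W$ both have a neighbour in $W$, add both to $W$. Each such step lowers the number of components of $T[W]$, so there are fewer than $2/\gamma$ steps.
\end{proof}

\subsection{The Regularity Lemma}
Disjoint vertex sets $X$ and $Y$ form an \emph{$\eps$-regular} pair if, for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\geq\eps|X|$ and $|Y'|\geq\eps|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\eps$. The pair is \emph{$(\eps,\delta)$-regular} if its density is also at least $\delta$. In that case, for each $U\subset Y$ with $|U|\geq\eps|Y|$, all but at most $\eps|X|$ vertices of $X$ have at least $(\delta-\eps)|U|$ neighbours in $U$.

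\begin{theorem}[Szemer\'edi's Regularity Lemma, see~\cite{KS}]\label{thm:reg}
For each $\eps>0$ there is a $k_0$ with the following property. Every graph with $N\geq k_0$ vertices has disjoint vertex sets $V_1,\ldots,V_k$ of equal size, where $1/\eps\leq k\leq k_0$, that cover all but at most $\eps N$ vertices and among which all but at most $\eps k^2$ pairs are $\eps$-regular.
\end{theorem}

\subsection{Embedding with regularity}
The next lemma is the only way in which we use regular pairs to embed a tree.

\begin{lemma}\label{lem:embed}
Let $1/n\ll c\ll1/k,\eps$ and $\eps\ll\delta\ll1$. Let $T$ be an $n$-vertex tree with $\Delta(T)\leq cn$ and bipartition classes $T_1,T_2$ of sizes $t_1,t_2$. Let $V_1,\ldots,V_k$ be disjoint sets of $m$ vertices in a graph $G$, and let $H$ be a graph on $[k]$ such that $(V_u,V_v)$ is $(\eps,\delta)$-regular for each $uv\in E(H)$.

Fix $x_1x_2\in E(H)$. Suppose that $(v_1,v_2)$ is a random pair that always satisfies $v_1v_2\in E(H)$, $v_1\in D_H(x_1)$ and $v_2\in D_H(x_2)$, and that
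\begin{equation}\label{eq:load}
t_1\,\mathbb{P}(v_1=v)+t_2\,\mathbb{P}(v_2=v)\leq(1-4\delta)m\quad\text{for all }v\in[k].
\end{equation}
Then $G$ contains $T$.
\end{lemma}
\begin{proof}
Summing~\eqref{eq:load} over $v$ shows that $m\geq n/k$. Let $c\ll\gamma\ll1/k,\eps$, root $T$ anywhere, and take $W$ from Lemma~\ref{lem:seeds}. Call the vertices of $W$ \emph{seeds}, the components of $T-W$ \emph{shrubs}, and the vertices of $T-W$ with a neighbour in $W$ \emph{links}. No two links are adjacent, and there are at most $(6/\gamma)(cn+1)\leq\gamma n$ seeds and links.

In each $V_v$, reserve a subset $Z_v$ of size $\floor{\delta m}$. Say that a vertex \emph{sees} a set if it has at least $\delta^2m/2$ neighbours in it. If $uv\in E(H)$ and $U\subset V_v$ has size at least $\floor{\delta m}$, then all but at most $\eps m$ vertices of $V_u$ see $U$. For $i\in[2]$, let $y_i$ be the smallest common neighbour of $x_i$ and $v_i$ in $H$, so that $x_1y_1v_1v_2y_2x_2x_1$ is a random closed walk. Call a vertex of $Z_{x_i}$ \emph{good} if it sees $Z_{y_i}$ with probability at least $1-\sqrt\eps$. By Markov's inequality, all but at most $\sqrt\eps m$ vertices of $Z_{x_i}$ are good.

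We embed $T$ so that parents precede their children and the vertices of each shrub are consecutive. On reaching a shrub that hangs from a seed in $T_i$, sample a fresh copy of the walk, conditioned on the image of that seed seeing $Z_{y_i}$. For $j\in[2]$, let $U_j$ be the set of vertices of $V_{v_j}\setminus Z_{v_j}$ that are unused at this moment, and abort if $|U_j|<\delta m$. Each vertex of $T$ is mapped to an unused vertex, adjacent to the image of its parent if it has one, by the rules below. Here $y_i$ and $U_i$ refer to the shrub containing the vertex.
\begin{center}
\begin{tabular}{lll}
Vertex of $T$ & Target set & The image must\\ \hline
a seed in $T_i$ & $Z_{x_i}$ & be good and see $Z_{x_{3-i}}$\\
a link in $T_{3-i}$ & $Z_{y_i}$ & see $Z_{x_i}$ and $U_i$\\
any other vertex in $T_i$ & $U_i$ & see $Z_{y_i}$ and $U_{3-i}$
\end{tabular}
\end{center}
The image of a parent always sees the target set of its child. If the child is the first vertex of a shrub, this holds by the conditioning. Otherwise it holds by the rules, since links are not adjacent. At most $\gamma n\leq\eps m$ vertices of the target set are already used, and at most $2\sqrt\eps m$ fail the requirement in the last column. As $\eps\ll\delta$, a suitable image always exists, so we embed $T$ unless we abort.

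Fix $v\in[k]$. For a shrub $F$, let $L_F$ be the number of its vertices that get mapped into $V_v\setminus Z_v$. Since seeds are mapped to good vertices, the expectation of $L_F$ given the history before $F$ is at most
\[\frac{|F\cap T_1|\,\mathbb{P}(v_1=v)+|F\cap T_2|\,\mathbb{P}(v_2=v)}{1-\sqrt\eps}.\]
By~\eqref{eq:load}, these bounds sum to at most $(1-3\delta)m$. The deviations of the $L_F$ from their conditional expectations are martingale increments, with total variance at most $\sum_F|F|^2\leq\gamma n^2$. By Chebyshev's inequality, $\sum_FL_F>(1-2\delta)m$ has probability at most $\gamma n^2/(\delta m)^2<1/k$. So with positive probability this happens for no $v$, and then we do not abort.
\end{proof}

\subsection{Weight functions}
Let $\Gamma$ be a graph, let $Q\subset V(\Gamma)$ meet every edge, and let $t_1\geq t_2>0$. A \emph{weight function} gives a weight $f(u,v)\geq0$ to each ordered pair $(u,v)$ with $uv\in E(\Gamma)$ and $v\in Q$. Such a pair puts \emph{load} $t_1f(u,v)$ on $u$ and load $t_2f(u,v)$ on $v$. The load of a vertex is the sum of the loads put on it.

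\begin{lemma}\label{lem:weights}
Let $M>0$, and suppose that no weight function of total weight $1$ has all loads at most $M$. Then $\Gamma$ has an independent set $A$ whose neighbourhood $B$ satisfies
\[|A|\geq|\Gamma|-\frac{t_1+t_2}{M}+\frac{t_1}{t_2}|B\cap Q|+\frac{t_2}{t_1}|B\setminus Q|.\]
\end{lemma}
\begin{proof}
Among the weight functions with all loads at most $M$, call those of largest total weight \emph{optimal}. This total is less than 1. Let $A$ be the set of vertices that have load below $M$ in some optimal function. By averaging, there is one optimal $f$ in which all of $A$ has load below $M$. The set $A$ is independent, as an edge inside it could be given more weight.

Let $w\in B$ have a neighbour $a\in A$. First suppose that $w\notin Q$, so that $a\in Q$ and $w$ occurs only in pairs $(w,v)$. If $f(w,v)>0$, then moving a little weight from $(w,v)$ to $(w,a)$ shows that $v\in A$. Since $w$ has load $M$, the pairs containing $w$ put load $Mt_2/t_1$ on $A$.

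Now suppose that $w\in Q$. If $f(u,w)>0$, then moving a little weight from $(u,w)$ to $(a,w)$ shows that $u\in A$. If $f(w,v)>0$, then we can take a small weight $\theta$ from $(w,v)$ and add $\theta t_1/t_2$ to $(a,w)$. By optimality this forces $t_1=t_2$, and then $v\in A$. So the pairs containing $w$ put load $Mt_1/t_2$ on $A$.

The loads sum to less than $t_1+t_2$, and each vertex outside $A$ has load $M$. Hence
\[t_1+t_2>M\Big(|\Gamma|-|A|+\frac{t_1}{t_2}|B\cap Q|+\frac{t_2}{t_1}|B\setminus Q|\Big).\qedhere\]
\end{proof}

\subsection{Sequences of counterexamples}\label{sec:seq}
From now on, suppose that Theorem~\ref{thm:sym} is false. Then there is a \emph{sequence of counterexamples} $(T,S,G)$ with $n\to\infty$ and $\Delta(T),\Delta(S)=o(n/\log n)$. Here $G$ is a red/blue coloured $K_N$ with no red $T$ and no blue $S$, where $N\leq3n/2$ satisfies~\eqref{eq:N}.

All objects below depend on the term of this sequence, and all assertions concern its sufficiently late terms. The symbols $o$, $O$ and $\Omega$ refer to the sequence, and bounds on all members of a set are uniform. Any subsequence is again a sequence of counterexamples, and we pass to subsequences (finitely many times) without comment. In particular, each bounded quantity that we consider may be assumed to converge.

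Let $\tau_i=\lim t_i/n$ and $\sigma_i=\lim s_i/n$, and write $\lim N/n=1+q=2\lambda$. Then $\tau_1+\tau_2=\sigma_1+\sigma_2=1$, and our assumptions on $N$ give
\begin{equation}\label{eq:limits}
\tau_2,\sigma_2\leq q\leq1/2\qquad\text{and}\qquad\tau_1,\sigma_1\leq\lambda\leq3/4.
\end{equation}
Hence $\tau_2,\sigma_2\geq1/4$ and $q+\lambda\geq1$, so $q\geq1/3$ and $\lambda\geq2/3$. If $q+\lambda=1$, then $\tau_2=\sigma_2=q=1/3$ and $\tau_1=\sigma_1=\lambda=2/3$.

The setting is unchanged if we exchange red with blue and $T$ with $S$. Every statement below therefore holds with the colours exchanged as well.

\section{Stability part}\label{sec:stability}
We show here that the colourings must resemble the lower bound constructions, in the following weak sense.

\begin{definition}
Disjoint sets $X,Y\subset V(G)$ form an \emph{almost blue pair} if only $o(n^2)$ of the edges between them are red. A sequence of counterexamples is \emph{extremal} if, possibly after exchanging the colours, there is an almost blue pair of one of the following types.
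\begin{itemize}
\item \emph{Type I}: $|X|\geq s_2-o(n)$ and $|Y|\geq s_1+\Omega(n)$.
\item \emph{Type II}: $|X|,|Y|\geq N/2-o(n)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:stability}
Every sequence of counterexamples has an extremal subsequence.
\end{theorem}

For the rest of this section, we assume that no subsequence is extremal.

\subsection{The reduced graph}
Let $\eps\ll\delta\ll1$, and apply Theorem~\ref{thm:reg} to the red graph, obtaining $k$ \emph{clusters} of size $m$. A pair of clusters is $\eps$-regular in red exactly when it is $\eps$-regular in blue. Discard the at most $2\sqrt\eps k$ clusters that lie in more than $\sqrt\eps k$ irregular pairs, and let $V$ be the set of remaining clusters. The \emph{reduced graph} $H$ on $V$ has a red edge for each pair that is $(\eps,\delta)$-regular in red, and a blue edge for each pair that is $(\eps,\delta)$-regular in blue. A pair may get both colours. For fixed $\delta$ and $\eps$, the hierarchy in Lemma~\ref{lem:embed} holds in all late terms. We let $\delta$ and $\eps$ tend to 0 slowly enough for this to remain true.

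The \emph{measure} of a set $U\subset V$ is $\mu(U)=\lim m|U|/n$, so $\mu(V)=2\lambda$. A set is \emph{null} if its measure is 0, and \emph{almost all} means all but a null set. Every cluster is joined to almost all clusters in at least one colour.

Suppose that $U,U'\subset V$ are disjoint, and that $H$ has only $o(k^2)$ red edges between them. Then the corresponding vertex sets form an almost blue pair in $G$. As no subsequence is extremal and $\sigma_2\leq q$, such sets have the following properties.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} If $\mu(U)\geq q$, then $\mu(U')\leq\sigma_1$.
\item\label{A2} We do not have $\mu(U)=\mu(U')=\lambda$.
\end{enumerate}

The next lemma records what we learn from the absence of a red $T$. Put $\alpha=\tau_1/\tau_2\geq1$.

\begin{lemma}\label{lem:AB}
Let $\varnothing\neq Q\subset W\subset V$, and let $\Gamma$ be the graph on $W$ formed by the red edges of $H[W]$ that meet $Q$. Suppose that
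\begin{enumerate}[label=\textup{(\roman*)}]
\item $W=V$ and $Q\subset\red{N}(x)$ for some $x\in V$, or
\item $Q=W\subset\red{D}(x_1)\cap\red{D}(x_2)$ for some red edge $x_1x_2$.
\end{enumerate}
Then $\Gamma$ has an independent set $A$, with neighbourhood $B$ in $\Gamma$, such that $b=\mu(B\cap Q)$ and $b'=\mu(B\setminus Q)$ satisfy
\begin{align}
\mu(A)&\geq\mu(W)-1+\alpha b+b'/\alpha,\label{eq:A}\\
b/\tau_2+b'/\tau_1&\leq1.\label{eq:B}
\end{align}
\end{lemma}
Note that $\mu(W)-1=q$ in case (i).
\begin{proof}
In case (i), let $x_1=x$ and let $x_2$ be any cluster in $Q$. In both cases, every edge $v_1v_2$ of $\Gamma$ with $v_2\in Q$ has $v_1\in\red{D}(x_1)$ and $v_2\in\red{D}(x_2)$; in case (i), the common neighbours are $v_2$ and $x$, respectively. So a weight function of total weight 1 with all loads at most $M=(1-4\delta)m$ would give a red $T$, by Lemma~\ref{lem:embed}. Apply Lemma~\ref{lem:weights}, multiply by $m/n$, and take limits to get~\eqref{eq:A}. Combining this with $\mu(A)+b+b'\leq\mu(W)$ gives~\eqref{eq:B}, since $1+\alpha=1/\tau_2$ and $1+1/\alpha=1/\tau_1$.
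\end{proof}

\subsection{Two sets with a colour missing between them}
\begin{lemma}\label{lem:hole}
If $A_1,A_2\subset V$ are disjoint sets of measure at least $q$ with no red edge between them, then $\mu(A_1)+\mu(A_2)\leq1$.
\end{lemma}
\begin{proof}
Suppose not, and enlarge $A_1$ and $A_2$ until they are maximal disjoint sets with no red edge between them. Let $W=A_1\cup A_2$ and $C=V\setminus W$. By maximality, every cluster in $C$ has a red neighbour in both $A_1$ and $A_2$. By~\ref{A1}, both sets have measure at most $\sigma_1\leq\lambda$. Since $\mu(W)>1$, both have measure greater than $\sigma_2$. Moreover, $\mu(C)>0$ by~\ref{A2}.

\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} There is no blue edge whose ends each have a blue neighbour in both $A_1$ and $A_2$.
\end{enumerate}
Indeed, each cluster in $A_i$ is joined in blue to almost all of $A_{3-i}$. So for such an edge $x_1x_2$, the set $W'=W\cap\blue{D}(x_1)\cap\blue{D}(x_2)$ contains almost all of $W$. Lemma~\ref{lem:AB}(ii), applied in blue to $W'$, gives a set $A$ with $\mu(A)>0$ whose blue neighbourhood in $W'$ has measure at most $\sigma_2$. But a single cluster of $W$ already has a larger blue neighbourhood in $W'$. This proves~\ref{B1}.

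By~\ref{B1}, neither $A_1$ nor $A_2$ spans a blue edge. So each cluster in $A_i$ is joined in red to almost all of $A_i$, and every subset of $W$ with positive measure spans a red edge. Lemma~\ref{lem:AB}(ii) now gives the following.
\begin{enumerate}[label=\textbf{B\arabic*},start=2]
\item\label{B2} There is no red edge $x_1x_2$ such that $\red{D}(x_1)\cap\red{D}(x_2)$ contains almost all of $W$.
\end{enumerate}

For each $y\in C$, the set $\red{D}(y)$ contains almost all of $W$, because $y$ has red neighbours in both $A_1$ and $A_2$. As $\mu(C)>0$, the set $C$ spans an edge, which must be blue by~\ref{B2}. By~\ref{B1}, one of its ends $y$ has no blue neighbour in one of the two sets, say $A_1$. Thus $y$ is joined in red to almost all of $A_1$. Let $a\in A_2$ be a red neighbour of $y$. Then $\red{D}(a)$ contains almost all of $A_1$, through $y$, and almost all of $A_2$, through any red neighbour of $a$ in $A_2$. The edge $ya$ contradicts~\ref{B2}.
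\end{proof}

It follows that the set $A$ in Lemma~\ref{lem:AB}(i) meets $Q$ whenever $Q$ is large, except in one boundary case.

\begin{lemma}\label{lem:miss}
In Lemma~\ref{lem:AB}\textup{(i)}, suppose that $\mu(Q)\geq\lambda$ and $A\cap Q=\varnothing$. Then $q=1/3$, $\mu(Q)=\lambda$, and $B$ is null.
\end{lemma}
\begin{proof}
Here $B\subset Q$, and no red edge joins $A$ to $Q\setminus B$. By~\eqref{eq:A},
\[q+\alpha b\leq\mu(A)\leq2\lambda-\mu(Q)\leq\mu(Q),\]
so both $A$ and $Q\setminus B$ have measure at least $q$. Lemma~\ref{lem:hole} gives
\[1\geq\mu(A)+\mu(Q)-b\geq q+\mu(Q)+(\alpha-1)b\geq q+\lambda\geq1.\]
Equality holds throughout. Hence $\mu(Q)=\lambda$, $q=1/3$ and $\alpha=2$, and so $b=0$.
\end{proof}

\subsection{Starting from a cluster of maximum degree}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose a cluster $x$ and a colour, say red, so that the degree of $x$ in that colour is as large as possible. Let $Q=\red{N}(x)$ and $d=\mu(Q)$. Then $d\geq\lambda$, and no neighbourhood in either colour has measure greater than $d$. Take $A$, $B$, $b$ and $b'$ from Lemma~\ref{lem:AB}(i).

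We may assume that $A$ meets $Q$. Indeed, otherwise $d=\lambda$ and $B$ is null, by Lemma~\ref{lem:miss}. Then $Q'=\blue{N}(x)\setminus Q$ also has measure $d$, and we apply Lemma~\ref{lem:AB}(i) to it in blue, obtaining $A'$ and $B'$. Suppose that $A'$ misses $Q'$, so that $B'$ is null too. Almost all of $A'$ lies in $Q\setminus B$, which has no red edge to $A$. Almost all of $A$ lies in $Q'\setminus B'$, which has no blue edge to $A'$. So there are only $o(k^2)$ edges between $A$ and $A'$, which is impossible as both sets have measure at least $q$. Thus $A'$ meets $Q'$, and we exchange the colours and use $Q'$ as $Q$.

Let $K=A\cap Q\neq\varnothing$ and $U=V\setminus B$. Then $K\subset U$, and no red edge joins $K$ to $U$. So each cluster of $K$ is joined in blue to almost all of $U$, and the choice of $d$ has the following consequence.
\begin{enumerate}[label=\textbf{C}]
\item\label{C} We have $\mu(U)\leq d$. If equality holds, there are only $o(k^2)$ blue edges between $K$ and $B$.
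\end{enumerate}
The set $A\setminus Q$ is disjoint from $Q$ and from $B\setminus Q$, so its measure is at most $2\lambda-d-b'=b+\mu(U)-d$. Subtracting this from~\eqref{eq:A} gives
\begin{equation}\label{eq:K}
\mu(K)\geq q+(\alpha-1)b+b'/\alpha+(d-\mu(U)),
\end{equation}
where every term is non-negative. Also, $b+b'\leq\tau_1\leq\lambda$ by~\eqref{eq:B}, so $\mu(U)\geq\lambda$.

Fix $z\in K$, and let $Q^*=\blue{N}(z)\cap U$, which contains almost all of $U$. Apply Lemma~\ref{lem:AB}(i) in blue to $Q^*$, obtaining $A^*$ and $B^*$.

\medskip
\noindent\textbf{Case I.} $A^*\cap Q^*=\varnothing$. By Lemma~\ref{lem:miss}, $q=1/3$ and $\mu(U)=\lambda=2/3$. So $b+b'=2/3$, while~\eqref{eq:B} reads $3b+3b'/2\leq1$. Hence $b=0$ and $b'=2/3$. Since $\alpha=2$ and $\mu(K)\leq\mu(U)=2/3$, it follows from~\eqref{eq:K} that $\mu(K)=2/3$ and $\mu(U)=d$. By~\ref{C}, the sets $K$ and $B$ contradict~\ref{A2} with the colours exchanged.

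\medskip
\noindent\textbf{Case II.} There is a cluster in $A^*\cap Q^*$. It lies in $U$, so it is joined in blue to almost all of $K$, and all of its blue neighbours lie in $B^*$. Thus $\mu(B^*\cap Q^*)\geq\mu(K)\geq q\geq\sigma_2$. The blue form of~\eqref{eq:B} now forces $\mu(K)=q=\sigma_2$, and shows that $B^*$ differs from $K$ by a null set. The blue form of~\eqref{eq:A} gives $\mu(A^*)\geq q+\sigma_1=1$, so $A^*$ contains almost all of $V\setminus K$. Therefore almost every cluster of $U\setminus K$ lies in $A^*\cap Q^*$, and has its blue neighbours in $B^*$. As $B^*\cap B$ is null, there are only $o(k^2)$ blue edges between $U\setminus K$ and $B$.

Since $\mu(K)=q$, inequality~\eqref{eq:K} gives $b'=0$ and $\mu(U)=d$. By~\ref{C}, there are then only $o(k^2)$ blue edges between the whole of $U$ and $B$. By~\eqref{eq:B}, we have $\mu(B)\leq\tau_2\leq q$. If $\mu(B)=q$, then $\mu(U)=1>\tau_1$, and the sets $B$ and $U$ contradict~\ref{A1} with the colours exchanged. If $\mu(B)<q$, then $\mu(U\setminus K)>1-q=\sigma_1$, and the sets $K$ and $U\setminus K$ contradict~\ref{A1}.
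\end{proof}

\section{Extremal part}\label{sec:extremal}
It remains to show that no sequence of counterexamples is extremal. We keep the conventions of Section~\ref{sec:seq}, but the reduced graph is no longer needed. The following lemma embeds a tree when the set $X$ has no room to spare.

\begin{lemma}\label{lem:finish}
Let $F$ be a tree with at most $n$ vertices, with $\Delta(F)=o(n/\log n)$, and with bipartition classes $F_1$ and $F_2$, where $|F_1|=\Omega(n)$. Let $X$ and $Y$ be sets of $O(n)$ vertices in a graph. Suppose that all but $o(n^2)$ pairs in $X\times Y$ are adjacent, that each vertex of $X$ has $\Omega(n)$ neighbours in $Y$, and that $|Y|\geq|F_2|+\Omega(n)$. If
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X\cap Y=\varnothing$ and $|X|\geq|F_1|$, or
\item $Y\subset X$ and $|X|\geq|F|$,
\end{enumerate}
then $X\cup Y$ spans a copy of $F$. In case \textup{(b)}, any given vertex $r$ of $F$ can be mapped to any given $w\in X$ that has $o(n)$ non-neighbours in $X$.
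\end{lemma}
\begin{proof}
Fix a constant $\xi>0$ such that the three $\Omega(n)$ terms are at least $\xi n$. For some integer $h=o(n)$, there are sets $X'\subset X$ and $Y'\subset Y$, each omitting at most $h$ vertices, such that each vertex of $X'$ has at most $h$ non-neighbours in $Y$, and each vertex of $Y'$ has at most $h$ non-neighbours in $X$. If $w$ is given, we also arrange that $w\notin X'\cup Y'$ and that $w$ has at most $h$ non-neighbours in $X$. Root $F$ at $r$, chosen arbitrarily if it is not given.

Let $I$ be the set of vertices in $F_1$ of degree at most $2/\xi$, other than $r$ and its neighbours. The degrees in $F_1$ sum to less than $n$, so $|I|\geq\xi n/2-\Delta(F)-1\geq\xi n/3$. We will embed $I$ last.

Sampling the vertices of $Y'$ independently with a small constant probability, and using Lemma~\ref{lem:mcd}, we find a set $Z\subset Y'$ with $|Z|\leq\xi n/4$ in which every vertex of $X$ has at least $\eta n$ neighbours, for some constant $0<\eta<1$. Choose $Y_0\subset Y'\setminus Z$ of size $|F_2|+h$, and let $X_0=X'\setminus(Y_0\cup Z)$. In both (a) and (b),
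\[|X_0|\geq|F_1|-\xi n/4-2h\geq|F_1\setminus I|+h.\]
Choose $J\subset I$ of size $\floor{\xi\eta n/4}$, and let $P\subset F_2$ be its neighbourhood in $F$. Then $|P|\leq\eta n/2$.

Embed $F-I$ greedily, with parents before children and with $r$ mapped to $w$ if required. Map $F_1\setminus I$ into $X_0$, map $F_2\setminus P$ into $Y_0$, and map $P$ into $Z$. Each vertex has at most one neighbour that is already embedded, and the image of this neighbour has at most $h$ non-neighbours in the target set. So a choice always exists. For the vertices of $P$, make the choice uniformly at random.

Say that $x\in X$ \emph{fits} $v\in I$ if $x$ is adjacent to the images of all neighbours of $v$. Fix $x\in X$. Whatever has happened earlier, each vertex of $P$ has at least $\eta n-|P|-h\geq\eta n/3$ possible images adjacent to $x$, so it lands in $N(x)$ with probability at least $\eta/3$. The indicators of these events therefore stochastically dominate independent Bernoulli variables with mean $\eta/3$. The number of vertices of $J$ that $x$ fits is an increasing function of the indicators, and for the independent variables its mean is at least $\rho=(\eta/3)^{2/\xi}|J|=\Omega(n)$. Changing the indicator of $p\in P$ changes this number by at most $d_F(p)$, and $\sum_{p\in P}d_F(p)^2\leq\Delta(F)n$. By Lemma~\ref{lem:mcd}, the probability that $x$ fits fewer than $\rho/2$ vertices is at most $2\exp(-\Omega(n/\Delta(F)))=o(1/n)$. So we can fix an embedding of $F-I$ in which every $x\in X$ fits at least $\rho/2$ vertices of $I$.

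In both (a) and (b), at least $|I|$ vertices of $X$ are unused; take exactly $|I|$ of them. Each fits $\Omega(n)$ vertices of $I$, and all but at most $2h/\xi=o(n)$ of them fit any given vertex of $I$. By Lemma~\ref{lem:hall}, they can be matched with vertices of $I$ that they fit. This completes the embedding.
\end{proof}

Since there is no blue $S$, an almost blue pair forces many vertices to be joined in red to nearly all of one side.

\begin{lemma}\label{lem:rank}
Let $\{i,j\}=\{1,2\}$, and let $(X,Y)$ be an almost blue pair with $|X|\geq s_i-o(n)$ and $|Y|\geq s_j+\Omega(n)$. Then there is a set $Y^*$ of $N-s_i+1$ vertices, each with $o(n)$ blue neighbours in $Y$, that contains all but $o(n)$ vertices of $Y$.
\end{lemma}
\begin{proof}
Choose $X_1\subset X$ with $s_i-o(n)\leq|X_1|\leq s_i$, in which every vertex has $|Y|-o(n)$ blue neighbours in $Y$. Extend it to a set $X_2$ of exactly $s_i$ vertices by adding those vertices of $V(G)\setminus X_1$ with the most blue neighbours in $Y$. Note that $s_i=\Omega(n)$ and $|X_2\cap Y|=o(n)$. If every vertex of $X_2$ had $\Omega(n)$ blue neighbours in $Y$, then Lemma~\ref{lem:finish}(a), applied to $X_2$ and $Y\setminus X_2$, would give a blue $S$. So some $x\in X_2\setminus X_1$ has $o(n)$ blue neighbours in $Y$, and hence so does every vertex outside $X_2$. Take $Y^*=(V(G)\setminus X_2)\cup\{x\}$.
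\end{proof}

\subsection{Type I}
\begin{lemma}\label{lem:typeI}
There is no almost blue pair of Type I.
\end{lemma}
\begin{proof}
Given such a pair $(X,Y)$, take $Y^*$ from Lemma~\ref{lem:rank} with $i=2$. Then $|Y^*|=N-s_2+1\geq n$ by~\eqref{eq:N}. As $s_1\geq n/2\geq t_2$, we also have $|Y\cap Y^*|\geq t_2+\Omega(n)$. Lemma~\ref{lem:finish}(b), applied in red to $Y^*$ and $Y\cap Y^*$, gives a red $T$.
\end{proof}

\subsection{Type II}
\begin{lemma}\label{lem:typeII}
There is no almost blue pair of Type II.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be such a pair. As $\lambda\geq\sigma_1$ and $\lambda\geq2/3>\sigma_2$, Lemma~\ref{lem:rank} applies with $i=1$ to both $(X,Y)$ and $(Y,X)$, giving sets $Y^*$ and $X^*$. By~\eqref{eq:N}, each has size $N-s_1+1\geq(N+1)/2$, so they share a vertex $w$. Since $X\cup Y$ omits only $o(n)$ vertices, $w$ has $o(n)$ blue neighbours in $G$. Again by~\eqref{eq:N},
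\[3(N+1)\geq2(n+t_2)+2t_1=4n,\]
so $|Y^*|\geq\ceil{2n/3}$.

Split $T$ into $T'$ and $T''$ as in Lemma~\ref{lem:split}, with common vertex $r$. The smaller class of $T'$ has at most $n/3+1$ vertices, while $|Y\cap Y^*|\geq2n/3-o(n)$. So Lemma~\ref{lem:finish}(b), applied to $Y^*$ and $Y\cap Y^*$, gives a red copy of $T'$ in $Y^*$ with $r$ mapped to $w$.

As $(X,Y)$ is almost blue, only $o(n)$ vertices of $X$ lie in $Y^*$. Hence $X_0=(X\cap X^*)\setminus Y^*$ has at least $2n/3-o(n)$ vertices, and each vertex of $X_0\cup\{w\}$ has only $o(n)$ blue neighbours in $X_0$. Since $|T''|\leq(n+1)/2$, we can embed $T''$ greedily in red in $X_0\cup\{w\}$, starting with $r$ at $w$. This gives a red $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
If the theorem were false, Theorem~\ref{thm:stability} would give an extremal sequence of counterexamples, contrary to Lemmas~\ref{lem:typeI} and~\ref{lem:typeII}.
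\end{proof}

\section{Concluding remarks}\label{sec:conclude}
The stability part uses only that $\Delta(T),\Delta(S)=o(n)$. The logarithm in the degree condition enters at one point, the union bound in Lemma~\ref{lem:finish}. It cannot simply be removed from that lemma, because of an example of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}. Our argument therefore does not answer Yan's question~\cite[Question 6.1]{Y} of whether Theorem~\ref{thm:main} holds for small linear maximum degrees, which is known when $T=S$ by~\cite{MPY}. It would be interesting to know whether the weak extremal structure used here makes that question easier.

\end{document}
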